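\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
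\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\tp}{\mathsf{t}}
\DeclareMathOperator{\Cl}{Cliff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\FHT}{FHT}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Hess}{Hess}

\title{An index theorem for Dirac operators on\\ quasi-Hamiltonian $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song constructed a Fredholm Dirac operator on pre-quantized quasi-Hamiltonian spaces of a simple, simply connected group. We compute its index and show that it is Meinrenken's quantization. This is a special case of an index theorem for every compact Lie group $G$, connected or not, and every positive level. To a closed $G$-manifold with an equivariant map to $G$ and a twisted Clifford bundle we attach a global Dirac operator with compact resolvent. Its index is a virtual positive energy representation, which the Freed-Hopkins-Teleman isomorphism takes to the push-forward in twisted $K$-theory.
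\end{abstract}

\tableofcontents

\section{Introduction}
Let $G$ be a compact Lie group and $M$ a compact pre-quantized Hamiltonian $G$-space. Its quantization $Q(M)\in R(G)$ has an analytic description, as the index of a Spin$^c$-Dirac operator, and a topological one, as a push-forward in $K$-theory. The two agree by the Atiyah-Singer theorem \cite{AS}.

For a q-Hamiltonian $G$-space \cite{AMM} the moment map $\phi$ takes values in $G$, and the quantization should be a positive energy representation of the loop group. Three definitions have been proposed for simple, simply connected $G$. Meinrenken \cite{Me} pushes the fundamental class of $M$ forward to the twisted $K$-homology of $G$ and applies the theorem of Freed-Hopkins-Teleman \cite{FHT2,FHT3}. Song \cite{So} patches Spin$^c$-Dirac operators on cross-sections with cubic Dirac operators of the loop group. His main theorem says that the resulting operator is Fredholm, and he computes its index for conjugacy classes. Loizides-Song \cite{LS}, who allow any connected $G$, use the spinor bundle of \cite{LMS} on a non-compact finite-dimensional manifold to obtain a Weyl-Kac numerator.

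Loizides \cite{Lo} proved that the first and third definitions agree. More generally, for simple, simply connected $G$ he inverted the Freed-Hopkins-Teleman map on cycles, with formal characters as output. Takata \cite{Ta} has a related theory for the circle group. The comparison with Song's operator is left for future work in the introduction of \cite{LS}, and we know of no later treatment.

The goal of this paper is to compute the index of Song's operator, and to do so with no hypothesis on the group and no symplectic hypothesis on the space. Let $G$ be any compact Lie group, $M$ a closed $G$-manifold, $\phi:M\to G$ an equivariant map, and $E$ a Clifford bundle on $M$ twisted by a positive level. For each irreducible positive energy module $W$ we construct a Dirac operator $\cD_W$ with compact resolvent. Our main result, Theorem \ref{main}, is the formula
\[
\FHT\Big(\sum_W\Ind(\cD_W)\cdot W\Big)=\phi_!E .
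\]
It allows twisted loop groups, graded central extensions and both parities of $K$-theory. We do not treat the indefinite levels of \cite{FHT3}, which carry no positive energy representations. In the setting of \cite{So}, the operator $\cD_W$ has the same index as Song's. Hence all three quantizations coincide, and Song's quantization commutes with reduction (Section \ref{qham}).

The key step is to replace patching by a global formula. On the principal loop group bundle over $M$, which is the correspondence space of \cite{LMS}, we add the Dirac operator of $M$ to the Dirac family of \cite{FHT2}. We then remove the $G$-directions by a projection in the Clifford algebra, much as Kostant \cite{Ko} forms the relative cubic Dirac operator. The result is only transversally elliptic, but there is much freedom in the projection. This freedom lets us follow the embedding proof of \cite{AS}, which reduces the theorem to conjugacy classes.

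\section{Loop groups and positive energy representations}
This section collects what we need from \cite{FHT2,FHT3}. The Koszul sign rule applies throughout, also to odd group elements, and $[\ ,\ ]$ is the graded commutator. Clifford generators are self-adjoint, with $c(v)^2=|v|^2$. For a Euclidean space $V$, the complex exterior algebra $\Lambda V$ has two anticommuting Clifford actions
\[
\sa(v)=i(v\wedge{}-\iota_v),\qquad \sbb(v)=v\wedge{}+\iota_v .
\]
The joint kernel of the operators $\sbb(v)+i\sa(v)=2\iota_v$ is $\Lambda^0V=\C$.

\subsection{Loop group and path fibration}
Let $G$ be a compact Lie group, $f\in G$, and $G[f]$ the component of $f$. Replacing $G$ by the stabilizer of this component changes neither the loop group nor the $K$-theory below. So we assume that $G[f]$ is stable under conjugation. Put
\begin{align*}
\cG&=\{\gamma\in C^\infty(\R,G)\mid \gamma(s+1)=f\gamma(s)f^{-1}\},\\
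\cP&=\{p\in C^\infty(\R,G)\mid p(s+1)=g\,p(s)f^{-1}\text{ for some }g\in G[f]\}.
\end{align*}
We write $L\g$ for the Lie algebra of $\cG$ and $\cA$ for the affine space of connections modeled on it. The group $G\times\cG$ acts on $\cP$ by $(a,\gamma)\cdot p=ap\gamma^{-1}$. The holonomy $p\mapsto g$ makes $\cP$ a $G$-equivariant principal $\cG$-bundle over $G[f]$. The map $\mu(p)=p^{-1}p'$ makes it a $\cG$-equivariant principal $G$-bundle over $\cA$.

Given $p$, let $Z$ be the centralizer of its holonomy $g$, with Lie algebra $\z$. The map $z\mapsto p^{-1}zp$ identifies $Z$ with the stabilizer of $\mu(p)$, and we denote its differential by $\xi\mapsto\hat\xi$. For $\xi\in\z$, the path $\exp(s\xi)p(s)$ has holonomy $\exp(\xi)g$ and connection $\mu(p)+\hat\xi$.

\subsection{The Dirac family}
By a \emph{positive level} we mean a graded central extension $\cG^\tau$ which is admissible and positive definite in the sense of \cite[\S2]{FHT2}, with bilinear form the $L^2$ form of an invariant inner product on $\g$. For simple, simply connected $G$, the representations of level $k\geq0$ correspond to $\tau=k+h^\vee$.

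Fix $n\in\{0,1\}$. All modules and twisted bundles carry an extra action of $\Cl(\R^n)$, which graded-commutes with all other structure. All linear maps between them respect it.

A \emph{positive energy module} is a graded unitary positive energy representation $W$ of $\cG^\tau\ltimes\Cl(L\g)$ of finite length, on which the central circle has weight one. Equivalently, $W$ is the tensor product of the spin representation $S_{L\g}$ with a positive energy representation at the shifted level. We write $\psi$ for the Clifford action. The group $R^{\tau+n}$ of such modules, modulo those with an odd involution, is free of finite rank. A basis $\mathfrak B$ consists of the irreducible modules with no odd automorphism, one from each pair related by parity change.

Each $\mu\in\cA$ determines a linear lift of $L\g$ to the Lie algebra of $\cG^\tau$, and so skew-adjoint operators $\pi_\mu(u)$ on $W$. The cubic Dirac operator gives a $\cG^\tau$-equivariant family $Q_\mu$ of odd self-adjoint operators with compact resolvent. With a suitable scaling of the inner product and orientation of the circle,
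\begin{equation}\label{rel1}
Q_{\mu+u}=Q_\mu+\psi(u),\qquad [Q_\mu,\psi(u)]=2i\pi_\mu(u).
\end{equation}
Put $\partial_\mu=d/ds+\mathrm{ad}_\mu$. Equivariance and (\ref{rel1}) give
\begin{equation}\label{rel2}
\begin{aligned}
{}[\pi_\mu(u),\psi(v)]&=\psi([u,v]),& [\pi_\mu(u),Q_\mu]&=-\psi(\partial_\mu u),\\
[Q_\mu^2,\psi(u)]&=2i\psi(\partial_\mu u),& [Q_\mu^2,\pi_\mu(u)]&=2i\pi_\mu(\partial_\mu u).
\end{aligned}
\end{equation}
In the Sobolev scale defined by $Q_\mu$, the operators $\psi(u)$ and $\pi_\mu(u)$ have orders $0$ and $1$, with bounds by smooth seminorms of $u$. The group $\cG^\tau$ acts smoothly on the space $W^\infty$ of smooth vectors of $Q_\mu$ \cite{GW}.

\begin{theorem}[{\cite[\S3]{FHT2}, \cite[Chapters I and V]{FHT3}}]\label{fht}
The family $Q_\mu$ defines an isomorphism
\[
\FHT:R^{\tau+n}\to K_G^{\tau+n}(G[f]).
\]
If $W$ is irreducible, then $Q_\mu$ is invertible outside a single $\cG$-orbit. At a point of this orbit, $\ker Q_\mu$ is the lowest weight space, an irreducible graded module of $Z^\tau\ltimes\Cl(\z)$.
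\end{theorem}

Here $Z^\tau$ is the preimage of $Z$ in $\cG^\tau$.

\section{Twisted Clifford bundles}
We now describe the cycles of our index theorem and its topological side.

\subsection{Cycles and push-forward}
Let $X$ be a Riemannian $G$-manifold with a smooth equivariant map $\phi:X\to G[f]$, and put $N=\phi^*\cP$.

\begin{definition}
A \emph{twisted Clifford bundle} on $X$ is a graded Hermitian $G\times\cG^\tau$-equivariant vector bundle $E\to N$ of finite rank, on which the central circle has weight one, with anticommuting equivariant Clifford actions $c$ of $TX$ and $\hat c$ of $\g$. If $X=M$ is closed, we call $(M,\phi,E)$ a \emph{cycle}. The components of $M$ may have different dimensions.
\end{definition}

We write $\sK(X)$ for the compactly supported equivariant $K$-theory formed from twisted Clifford bundles, and use the following model for it. Over a tubular neighborhood of a conjugacy class, twisted bundles can be induced from representations of the compact group $Z^\tau$. Pulling these back and tensoring with $\Cl(TX\oplus\g\oplus\R^n)$, we get a finite invariant open cover $\{X_i\}$ of $X$ and twisted Clifford bundles $R_i$ of positive rank on $X_i$. The graded $G$-$C^*$-algebra
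\[
B=\bigoplus_{i,l}C_0\big(X_i\cap X_l,\Hom_{\Cl}(R_l,R_i)\big)
\]
is Morita equivalent to the usual Dixmier-Douady algebra. By the Green-Julg theorem,
\[
\sK(X)=KK_G(\C,B)=KK(\C,B\rtimes G).
\]
A twisted Clifford bundle $\cE$ on an invariant open set $O$ defines the Hilbert $B$-module
\[
\Gamma(\cE)=\bigoplus_iC_0\big(O\cap X_i,\Hom_{\Cl}(R_i,\cE)\big).
\]
For $X=G[f]$ we identify $K_G^{\tau+n}(G[f])$ with $\sK(G[f])$ by tensoring with $\Lambda\g$, on which
\begin{equation}\label{orient}
c(v)=-\sa(\theta^L(v)),\qquad \hat c(\xi)=\sbb(\xi).
\end{equation}
Here $\theta^L$ is the left Maurer-Cartan form.

Let $\iota:M\to X$ be an equivariant embedding over $G[f]$. Identify a tubular neighborhood with a disc bundle $q$ in the normal bundle $\nu$, and identify $N$ over it with $q^*(N|_M)$ by radial parallel transport. The Gysin class $\iota_!E\in\sK(X)$ is represented by $q^*(E\otimes\Lambda\nu)$, where $\nu\subset TX$ acts by $\sa$, together with the odd endomorphism $\sbb(v)$ at $v\in\nu$.

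For a cycle $(M,\phi,E)$, choose an equivariant embedding $e$ of $M$ in an orthogonal representation $U$. The Gysin map $z_!$ of the zero section $z:G[f]\to G[f]\times U$ is an isomorphism. The \emph{push-forward} $\phi_!E\in K_G^{\tau+n}(G[f])$ is defined by
\begin{equation}\label{push}
z_!(\phi_!E)=(\phi,e)_!E .
\end{equation}
It is independent of $e$, and it is the Gysin class when $\phi$ is an embedding. Poincar\'e duality takes it to the push-forward in twisted $K$-homology; see \cite{Ka88,Tu}.

\subsection{Conjugacy classes}
Let $W\in\mathfrak B$. Choose $p\in\cP$ such that $K=\ker Q_\mu$ is non-zero for $\mu=\mu(p)$, and let $C_W=G/Z$ be the conjugacy class of the holonomy $g$. For $\xi\in\z$, the operator $\pi_\mu(\hat\xi)$ preserves $K$. By (\ref{rel1}) its matrix coefficients on $K$ vanish. Hence
\begin{equation}\label{BS}
\pi_\mu(\hat\xi)|_K=0,\qquad \psi(\hat\xi)K\subset K.
\end{equation}
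Give $C_W$ the metric for which $\z^\perp\ni\xi\mapsto\xi_{C_W}$ is isometric. Let $E_W$ be the twisted Clifford bundle with fiber $K\otimes\Lambda\z^\perp$ at $p$ and
\[
c(\xi_{C_W})=\sa(\xi),\quad \hat c(\xi)=\sbb(\xi)\quad(\xi\in\z^\perp),\qquad
\hat c(\xi)=\psi(\hat\xi)\quad(\xi\in\z).
\]
The next lemma is the description of the Dirac family as a Thom class in \cite{FHT3}, written in our conventions.

\begin{lemma}\label{thom}
The push-forward of the cycle $(C_W,E_W)$ is $\FHT(W)$.
\end{lemma}
\begin{proof}
On the slice $\exp(\xi)g$, with $\xi\in\z$ small, the family is $Q_\mu+\psi(\hat\xi)$. By (\ref{BS}) it equals $\psi(\hat\xi)$ on $K$ and is invertible on $K^\perp$. So $\FHT(W)$ is represented on a tubular neighborhood of $C_W$ by $K\otimes\Lambda\z^\perp\otimes\Lambda\z$, with the actions (\ref{orient}) and the endomorphism $\psi(\hat\xi)$.

For $\xi\in\z^\perp$ we have $c(\xi_{C_W})=\sa((1-\Ad_{g^{-1}})\xi)$. The eigenvalues of $1-\Ad_{g^{-1}}$ on $\z^\perp$ have positive real part. So it can be deformed linearly to $1$ through invertible $Z$-equivariant maps.

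There remain three Clifford actions of $\z$: that of the normal bundle, that of $\z\subset\g$, and the endomorphism. They are $(-\sa,\sbb,\psi)$, whereas for the Gysin class of $E_W$ they are $(\sa,\psi,\sbb)$. The two triples differ by an element of the connected group $SO(3)$, whose action on $\z\otimes\R^3$ commutes with $Z$. So the two representatives are homotopic.
\end{proof}

\section{Dirac operators}
We construct the operator on an arbitrary $X$, since the proof of the main theorem uses non-compact manifolds.

\subsection{Construction of the Dirac operator}
Fix a positive energy module $W$ and a twisted Clifford bundle $E$ on $X$. The bundle $\cF=\Hom(W,E)$ of Hilbert-Schmidt maps descends from $N$ to a $G$-equivariant Hilbert bundle on $X$. A section is \emph{smooth} if, in local trivializations of $N$, it is a smooth function with values in the smooth vectors. For an odd self-adjoint operator $A$ on $W$, put
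\[
A^\tp T=-i(-1)^{|T|}TA,\qquad T\in\cF .
\]
This is odd and self-adjoint, and it anticommutes with odd endomorphisms of $E$. Moreover $[A_1^\tp,A_2^\tp]T=T[A_1,A_2]$. The family $Q_{\mu(p)}$ defines a fiberwise operator $Q^\tp$ on $\cF$.

Let $\cT=TN/\cG$, and identify $u\in L\g$ with the vertical vector that it generates. An invariant principal connection on $N$ gives a splitting
\[
\cT=TX\oplus(N\times_\cG L\g),
\]
and hence a metric on $\cT$. We extend $c$ to a Clifford action of $\cT$ on $\cF$ by $c(u)=\psi(u)^\tp$ for vertical $u$. Choose an invariant unitary Clifford connection on $E\to N$. It defines a derivative $\nabla_u$ on sections of $\cF$ for every smooth section $u$ of $\cT$. With $\{e_l\}$ a local orthonormal frame of $TX$, we obtain an odd symmetric operator
\[
\sD=-i\sum_lc(e_l)\nabla_{e_l}+Q^\tp .
\]

Since $G$ acts freely on $N$, its generating vector fields give an injective bundle map $j:X\times\g\to\cT$. We call a smooth equivariant bundle map $h:X\times\g\to\cT$ \emph{positive} if $\langle h\xi,j\xi\rangle>0$ for all $\xi\neq0$. The positive maps form a convex set containing $j$. Fix one of them and an orthonormal basis $\{\xi_a\}$ of $\g$, and put
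\[
u_a=h(h^*h)^{-1/2}\xi_a,\qquad P=\prod_a\tfrac12\big(1-i\hat c(\xi_a)c(u_a)\big).
\]
Then $P$ is the $G$-invariant projection onto the joint kernel of the operators $\hat c(\xi_a)+ic(u_a)$.

\begin{definition}
We define $\cD=P\sD P$ on sections of $P\cF$. For a cycle $(M,\phi,E)$, the \emph{Dirac operator} $\cD_W$ is the restriction of $\cD$ to the smooth sections in
\[
\cH_W=\big[L^2(M,P\cF)\big]^G .
\]
\end{definition}

\subsection{Elliptic estimates}
Let $\cO^0$ be the algebra of operators locally generated by the smooth endomorphisms of $E$ and the $c(u)$. Let $\cO^1$ be locally spanned over $\cO^0$ by $1$, $Q^\tp$ and the $\nabla_u$. We write $\equiv$ for equality modulo $\cO^0$, and $L_\xi$ for the infinitesimal $G$-action on sections.

In a local trivialization of $N$, the operator $\nabla_u$ is a vector field on $X$ plus right multiplication by an operator $\pi_\mu(\cdot)$, modulo $\cO^0$. For vertical $u$ we have $\nabla_us\equiv-s\,\pi_\mu(u)$. So (\ref{rel1}) and (\ref{rel2}) show that $\cO^1$ is an $\cO^0$-bimodule, that both classes are stable under formal adjoints, and that
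\begin{equation}\label{calc}
\begin{gathered}
{}[\nabla_u,\cO^m]\subset\cO^m\quad(m=0,1),\qquad [\sD,c(u)]\equiv-2i\nabla_u,\qquad L_\xi\equiv-\nabla_{j\xi},\\
\sD^2+\sum_l\nabla_{e_l}^2-(Q^\tp)^2\in\cO^1 .
\end{gathered}
\end{equation}
Define the Sobolev space $H^1$ by the norm
\[
\|s\|_1^2=\|s\|^2+\sum_l\|\nabla_{e_l}s\|^2+\|Q^\tp s\|^2 .
\]
Regard a relatively compact coordinate chart as part of a flat torus, trivialize $N$ and $E$ over it, and put $\Xi=1+\Delta+(Q_{\mu_0}^\tp)^2$ for a fixed $\mu_0$. For sections supported in the chart, $\|s\|_1$ is equivalent to $\|\Xi^{1/2}s\|$. Since $\Xi$ has compact resolvent, the Rellich lemma holds for $H^1$. Elements of $\cO^0$ preserve $L^2_{\mathrm{loc}}$ and $H^1_{\mathrm{loc}}$, and elements of $\cO^1$ map $H^1_{\mathrm{loc}}$ to $L^2_{\mathrm{loc}}$.

Put
\[
\sD^\perp=\sD+i\sum_ac(u_a)\nabla_{u_a}.
\]
By (\ref{calc}), for any smooth section $w$ of $\cT$,
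\begin{equation}\label{perp}
[\sD^\perp,c(w)]\equiv-2i\nabla_{w^\perp},\qquad[\sD^\perp,\hat c(\xi)]\equiv0,
\end{equation}
where $w^\perp$ is the component of $w$ orthogonal to $h(\g)$. Hence $[\sD^\perp,P]\equiv0$. Since $Pc(u_a)P=0$, it follows that
\begin{equation}\label{DP}
\cD\equiv\sD^\perp P .
\end{equation}

\begin{lemma}\label{estimate}
For smooth sections $s$ of $\cF$ supported in a fixed compact set,
\[
\|s\|_1\le C\Big(\|\sD^\perp s\|+\sum_a\|L_{\xi_a}s\|+\|s\|\Big).
\]
\end{lemma}
\begin{proof}
The last relation in (\ref{calc}) gives $\|s\|_1^2\le\|\sD s\|^2+C\|s\|_1\|s\|$. Therefore
\begin{equation}\label{e1}
\|s\|_1^2\le C\Big(\|\sD^\perp s\|^2+\sum_a\|\nabla_{u_a}s\|^2+\|s\|_1\|s\|\Big).
\end{equation}
By positivity, $h^*j$ is invertible. So each $u_a$ is a $C^\infty(X)$-linear combination of the $j\xi_b$ and of smooth sections $w$ orthogonal to $h(\g)$. The derivatives along $j\xi_b$ are controlled by $L_{\xi_b}$. For $w$, formula (\ref{perp}) gives
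\[
\|\nabla_ws\|\le C\big(\|\sD^\perp s\|+\|\sD^\perp c(w)s\|+\|s\|\big).
\]
By (\ref{perp}) and (\ref{calc}),
\[
[(\sD^\perp)^2,c(w)]=[\sD^\perp,[\sD^\perp,c(w)]]\in\cO^1 .
\]
As $\sD^\perp$ is symmetric modulo $\cO^0$, integration by parts yields
\[
\|\sD^\perp c(w)s\|^2=\langle\sD^\perp s,|w|^2\sD^\perp s\rangle+O(\|s\|_1\|s\|).
\]
Insert these bounds in (\ref{e1}) and absorb $\|s\|_1$ on the left.
\end{proof}

\begin{lemma}\label{regular}
Let $s$ be a locally square integrable section of $P\cF$. If the weak derivatives $\cD s$ and $L_{\xi_a}s$ are locally square integrable, then $s\in H^1_{\mathrm{loc}}$.
\end{lemma}
\begin{proof}
We use Friedrichs mollifiers. After multiplying by a cutoff function, we may assume that $s$ has compact support in a chart. By (\ref{DP}), $\sD^\perp s\in L^2$. Put $J_\epsilon=(1+\epsilon\Xi)^{-1}$.

Let $A\in\cO^1$ have compact support in the chart. By (\ref{rel2}), $[\Xi,A]$ is a sum of products of two elements of $\cO^1$. So it is bounded from $H^1$ to its dual. Since $\|\epsilon^{1/2}\Xi^{1/2}J_\epsilon\|\le1$, the operators
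\[
[A,J_\epsilon]=\epsilon J_\epsilon[\Xi,A]J_\epsilon
\]
are uniformly bounded on $L^2$. Take $A=\sD^\perp\chi$ and $A=L_{\xi_a}\chi$, where $\chi$ is a cutoff function equal to $1$ near the support of $s$. Lemma \ref{estimate} extends to $H^1$ by density, and it shows that $\chi J_\epsilon s$ is bounded in $H^1$. As $\chi J_\epsilon s\to s$ in $L^2$, we conclude that $s\in H^1$.
\end{proof}

\begin{proposition}\label{fredholm}
For every cycle, $\cD_W$ is essentially self-adjoint. Its closure has domain $H^1\cap\cH_W$ and compact resolvent.
\end{proposition}
\begin{proof}
Let $s\in\Dom(\cD_W^*)$. Averaging test sections over $G$ shows that $\cD s\in L^2$ weakly, and $L_\xi s=0$ by invariance. So $s\in H^1$ by Lemma \ref{regular}. By averaging again, smooth invariant sections are dense in $H^1\cap\cH_W$. Hence $\cD_W^*$ is the closure of $\cD_W$. Compactness of the resolvent follows from Lemma \ref{estimate} and the Rellich lemma.
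\end{proof}

\subsection{The main theorem}
We write $\Ind(\cD_W)$ for the graded dimension of the kernel. The operator $\bigoplus_{W\in\mathfrak B}1\otimes\cD_W$ on $\bigoplus_{W\in\mathfrak B}W\otimes\cH_W$ commutes with the loop group, and its kernel is a positive energy module. The class of this kernel is
\[
Q(M,\phi,E)=\sum_{W\in\mathfrak B}\Ind(\cD_W)\cdot W\in R^{\tau+n}.
\]

\begin{theorem}\label{main}
Let $G$ be a compact Lie group and $\tau$ a positive level. For every cycle $(M,\phi,E)$ and every choice of metric, connections and positive map $h$,
\[
\FHT\big(Q(M,\phi,E)\big)=\phi_!E\in K_G^{\tau+n}(G[f]).
\]
\end{theorem}

In particular the index is independent of the choices. By Lemma \ref{thom} every twisted $K$-class is the push-forward of a cycle, so the index inverts $\FHT$ on the whole group.

\section{Proof of Theorem \ref{main}}
We first compute the index on conjugacy classes. We then show that it vanishes whenever the push-forward does.

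\subsection{The index on conjugacy classes}
\begin{lemma}\label{orbit}
Let $W,W'\in\mathfrak B$. On the cycle $(C_{W'},E_{W'})$, the connection and the map $h$ can be chosen so that $\Ind(\cD_W)=\delta_{W,W'}$.
\end{lemma}
\begin{proof}
Let $p$, $\mu$, $Z$ and $K'$ be the data defining $E_{W'}$. Declare the vectors $j\xi$, $\xi\in\z^\perp$, to be horizontal at $p$, and take $h=j$. For $\xi\in\z$ we have $j\xi=-\hat\xi$, so $j$ is isometric.

For $\xi\in\z^\perp$, the condition defining $P$ is $(\sbb(\xi)+i\sa(\xi))T=0$. It selects $\Lambda^0\z^\perp$. For $\xi\in\z$, the condition is $\psi(\hat\xi)T=(-1)^{|T|}T\psi(\hat\xi)$. Evaluation at $p$ therefore gives
\[
\cH_W=\Hom_{Z^\tau\ltimes\Cl(\z)}(W,K').
\]
On invariant sections the horizontal derivatives are bounded, by (\ref{calc}). So $\cD_W$ is a bounded perturbation of $PQ_\mu^\tp P$. For $T\in\cH_W$ and $\xi\in\z$, (\ref{BS}) gives $T\pi_\mu(\hat\xi)=0$, that is, $T[Q_\mu,\psi(\hat\xi)]=0$. Hence $Q_\mu^\tp$ itself acts on $\cH_W$, and $\Ind(\cD_W)$ is the graded dimension of
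\begin{equation}\label{hom}
\Hom_{Z^\tau\ltimes\Cl(\z)}(K,K'),\qquad K=\ker(Q_\mu|_W).
\end{equation}

Suppose that (\ref{hom}) contains a non-zero homogeneous element $T$. By Theorem \ref{fht}, $T$ is an isomorphism. Then Lemma \ref{thom} gives $\FHT(W)=(-1)^{|T|}\FHT(W')$. Since $\FHT$ is injective and $\mathfrak B$ is a basis, $W=W'$ and $T$ is even. In that case (\ref{hom}) is $\C$, by Schur's lemma.
\end{proof}

\subsection{A $K$-homology class}
Let $X$ be possibly non-compact, and fix a metric, a connection on $N$ and a positive map $h$. Consider all square integrable sections, invariant or not:
\[
H=\bigoplus_iL^2\big(X_i,P\Hom(W,R_i)\big).
\]
The algebra $B$ acts on $H$ by composition, and hence so does $B\rtimes G$. Following \cite{BDT}, let $\cD_X^+$ be the closure of $\cD$ on even test sections and let $\cD_X^-$ be its adjoint. This defines an odd, $G$-equivariant, self-adjoint operator $\cD_X$. Its domain contains the space $H^1_c$ of compactly supported $H^1$ sections, and it acts on its domain as $\cD$ in the weak sense. As is usual for transversally elliptic operators \cite{Ka16}, it defines a class for the crossed product.

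\begin{lemma}
The pair $(H,\cD_X)$ is an unbounded cycle for $KK(B\rtimes G,\C)$.
\end{lemma}
\begin{proof}
Let $b\in B$ be smooth with compact support, and let $\chi\in C^\infty(G)$ act by convolution. The elements $b\chi$ span a dense subspace of $B\rtimes G$. The operator $\chi$ commutes with $\cD_X$, and $L_\xi\chi$ is bounded. By Lemmas \ref{estimate} and \ref{regular}, $b\chi$ maps $\Dom(\cD_X)$ boundedly into the $H^1$ sections with a fixed compact support. So $b\chi(\cD_X\pm i)^{-1}$ is compact. Finally, $b$ graded-commutes with the Clifford actions, with $P$ and with $Q^\tp$. Therefore
\[
[\cD_X,b\chi]=-i\sum_lPc(e_l)(\nabla_{e_l}b)P\chi,
\]
which is bounded.
\end{proof}

\subsection{Embeddings}
In the normal directions we use a Witten deformation \cite{Wi}. On the open unit ball $\BB\subset\R^r$, put
\[
F(v)=(1-|v|^2)^{-1},\qquad\Phi=\sbb(\nabla F),\qquad D_\BB=d+d^*+\Phi ,
\]
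where $d+d^*=-i\sum_l\sa(e_l)\partial_l$.

\begin{lemma}\label{ball}
The operator $D_\BB$ is essentially self-adjoint on compactly supported forms and has compact resolvent. Its kernel is $\C e^{-F}$. On its domain,
\begin{equation}\label{ballest}
\|\Phi s\|\le C(\|D_\BB s\|+\|s\|),\qquad\mathrm{Re}\langle\Phi s,D_\BB s\rangle\ge-C\|s\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
With $\Hess F$ acting on forms as a derivation,
\[
D_\BB^2=\big(\Delta+|\nabla F|^2-\mathrm{tr}\Hess F\big)+2\Hess F .
\]
Put $\delta=1-|v|$. Near the boundary, $|\nabla F|$ is comparable to $\delta^{-2}$, while $|\Hess F|=O(\delta^{-3})$. For test forms this proves (\ref{ballest}), together with the bound $\|\nabla s\|\le C(\|D_\BB s\|+\|s\|)$.

Suppose that $s$ and $D_\BB s$ are in $L^2$. Let $m(\epsilon)$ be the $L^2$ norm of $s$ on $\{\epsilon<\delta<2\epsilon\}$. Choose $\chi_\epsilon$ equal to $0$ for $\delta\le\epsilon$ and to $1$ for $\delta\ge2\epsilon$, with $|\nabla\chi_\epsilon|\le C/\epsilon$. Applying (\ref{ballest}) to $\chi_\epsilon s\in H^1_c$ gives
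\[
\epsilon^{-2}m(2\epsilon)\le C\big(1+\epsilon^{-1}m(\epsilon)\big).
\]
Hence $m(\epsilon)=O(\epsilon)$, and then $m(\epsilon)=O(\epsilon^2)$. So $\chi_\epsilon s\to s$ in the graph norm, which proves essential self-adjointness. The estimates extend to the domain and show that the resolvent is compact.

The bracket in the formula for $D_\BB^2$ is the value of $D_\BB^2$ on functions, so it is non-negative. Since $\Hess F\ge2$, the kernel consists of functions. These satisfy $ds+s\,dF=0$.
\end{proof}

\begin{proposition}\label{embed}
Let $\iota:M\to X$ be an equivariant embedding over $G[f]$ of a cycle $(M,\phi,E)$, with any choice of data on $M$. There is a choice of data on $X$ such that
\[
\iota_!E\otimes_{B\rtimes G}[H,\cD_X]=\Ind(\cD_W).
\]
\end{proposition}
\begin{proof}
\emph{Choice of data.} Identify a tubular neighborhood of $M$ with the disc bundle of radius $2$ in $\nu$, and choose an invariant Euclidean connection on $\nu$. On this neighborhood take the metric which is the sum of the metrics of $M$ and of the fibers. Take the pull-back of the connection on $N|_M$, and the horizontal lift of $h$.

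The map $j$ of $X$ differs from the horizontal lift of the map $j$ of $M$ by a vector tangent to the fibers of $\nu$. This vector is orthogonal to $h(\g)$, so the lift of $h$ is positive. By convexity, these data extend to $X$ from the closure of the open unit disc bundle $O$. On $O$, the operator $Q^\tp$ differs from its pull-back from $M$ by an element of $\cO^0$, because of (\ref{rel1}).

Put $\cE=q^*(E\otimes\Lambda\nu)$ on $O$. The class $\iota_!E$ is represented by the unbounded cycle $(\Gamma(\cE),\Phi)$. Its tensor product with $H$ over $B\rtimes G$ is
\[
H'=\big[L^2(O,P\Hom(W,\cE))\big]^G .
\]
For $m\in\Gamma(\cE)$, the operator $T_m:s\mapsto m\otimes s$ is composition with $m$ followed by averaging over $G$.

\emph{An operator on $H'$.} We treat each component of $M$ separately, and let $r$ be the rank of $\nu$. The eigenspaces of $D_\BB^2$ are finite-dimensional graded representations of $O(r)$. They give bundles with connection $\cV_0,\cV_1,\dots$ on $M$, where $\cV_0$ corresponds to the kernel and is the trivial even line bundle. Then $H'$ is the Hilbert sum of the spaces $\cH_W$ of the cycles $(M,\phi,E\otimes\cV_l)$.

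Let $\cD^{\mathrm{hor}}$ be the direct sum of their Dirac operators. On each summand, $D_\BB$ is a parallel odd endomorphism which commutes with $P$. So it anticommutes with $\cD^{\mathrm{hor}}$. By Proposition \ref{fredholm}, the operator
\[
\cD'=\cD^{\mathrm{hor}}+D_\BB
\]
is self-adjoint, with $\cD'^2=(\cD^{\mathrm{hor}})^2+D_\BB^2$. It follows that $\cD'$ has compact resolvent and that $\ker\cD'=\ker\cD_W$.

The invariant test sections on $O$ lie in $\Dom(\cD')$, and on them $\cD'\equiv\cD+\Phi$. Hence $\Dom(\cD')$ contains the invariant sections in $H^1_c$. By Lemma \ref{regular} it is contained in $H^1_{\mathrm{loc}}$.

\emph{The product.} By Kucerovsky's criterion \cite[Theorem 13]{Ku}, the product is $\Ind(\cD')$ provided that:
\begin{enumerate}
\item[(a)] for a set of homogeneous $m$ with dense span, $T_m$ and $T_m^*$ respect the domains of $\cD_X$ and $\cD'$, and $\cD'T_m-(-1)^{|m|}T_m\cD_X$ is bounded;
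\item[(b)] $\Dom(\cD')\subset\Dom(\Phi)$, and $\mathrm{Re}\langle\Phi s,\cD's\rangle\ge-C\|s\|^2$ on $\Dom(\cD')$.
\end{enumerate}
For (a), take $m$ smooth with compact support. As $m$ is Clifford-linear, the operator in (a) is a compactly supported operator of order zero followed by averaging. So it is bounded. For $s\in\Dom(\cD_X)$, the section $T_ms$ is invariant and compactly supported, with $\cD T_ms\in L^2$. It lies in $H^1_c$ by Lemma \ref{regular}. For $s'\in\Dom(\cD')$, we have $T_m^*s'=m^*s'\in H^1_c$.

For (b), the inclusion of domains follows from (\ref{ballest}) and $\|D_\BB s\|\le\|\cD's\|$. It suffices to check the inequality for smooth sections lying in finitely many summands, since these form a core. The compression of $\Phi$ to finitely many eigenspaces is odd and $O(r)$-invariant, so it anticommutes with $\cD^{\mathrm{hor}}$. Thus $\mathrm{Re}\langle\Phi s,\cD^{\mathrm{hor}}s\rangle=0$, and (\ref{ballest}) gives (b).
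\end{proof}

\subsection{End of the proof}
By Theorem \ref{fht} we can write
\[
\phi_!E=\sum_{W'\in\mathfrak B}n_{W'}\FHT(W').
\]
Form the disjoint union of $(M,\phi,E)$ with $|n_{W'}|$ copies of each cycle $(C_{W'},E_{W'})$, reversing the parity when $n_{W'}>0$. On these copies use the data of Lemma \ref{orbit}. By Lemma \ref{thom}, the union has push-forward zero. By (\ref{push}), its Gysin class in $X=G[f]\times U$ is zero as well. Proposition \ref{embed} shows that its index vanishes for each $W\in\mathfrak B$. By Lemma \ref{orbit}, this index is $\Ind(\cD_W)-n_W$. \qed

\section{Dirac operators on q-Hamiltonian $G$-spaces}\label{qham}
We finally return to the setting of \cite{So}. Let $G$ be simple and simply connected, and take $f=e$, $\tau=k+h^\vee$ and $n\equiv\dim G$ modulo $2$. The basis $\mathfrak B$ consists of the modules $W_\lambda=V_\lambda\otimes S_{L\g}$, where $V_\lambda$ is irreducible of level $k$. Let $(M,\omega,\phi)$ be a q-Hamiltonian $G$-space, $\cM=N/G$ its Hamiltonian $LG$-space, and $\cL\to\cM$ a pre-quantum line bundle of level $k$.

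\subsection{Song's operator}
For each open face $\sigma$ of the alcove, Song chooses a $G_\sigma$-invariant open set $Y_\sigma$ whose closure lies in the cross-section of $\sigma$. The sets $G\cdot Y_\sigma$ cover $M$. We lift the cross-sections to $N$, and hence to $\cM$, using the paths $\exp(sx)$ for $x$ in the alcove and their $G_\sigma$-translates.

Let $\p_\sigma$ be the orthogonal complement of $\hat\g_\sigma$ in $L\g$. Then $T\cM=TY_\sigma\oplus\p_\sigma$ along $Y_\sigma$. The spinor bundles of almost complex structures on the $Y_\sigma$ and of the standard complex structures on the $\p_\sigma$ glue to a spinor bundle $S_\cM$ \cite[\S5]{So}. Along $Y_\sigma$,
\[
S_\cM\otimes\cL=\Hom(S_{\p_\sigma},S_\sigma),
\]
where $S_\sigma$ is a spinor bundle for $TY_\sigma$ of level $k+h^\vee$.

Song's Hilbert space $\cH_\lambda$ consists of the invariant $L^2$ sections of the bundle on $M$ defined by $\Hom(V_\lambda,S_\cM\otimes\cL)$. His operator is
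\[
\cD^S_\lambda=\sum_{\dim\sigma=0}\chi_\sigma D_\sigma\chi_\sigma,\qquad D_\sigma=D_{Y_\sigma}+D_{L\g,\g_\sigma}.
\]
Here $\{\chi_\sigma^2\}$ is an invariant partition of unity, $D_{Y_\sigma}$ is a Spin$^c$-Dirac operator, and $D_{L\g,\g_\sigma}$ is the relative cubic Dirac operator.

The $D_\sigma$ differ by bounded operators on overlaps \cite[Proposition 6.2]{So}. This statement presupposes that the metrics on the $Y_\sigma$ are \emph{compatible}: together with the $L^2$ metrics on the $\p_\sigma$, they define one invariant metric on $\cM$. We take this to be part of the construction. The proof below shows that compatible metrics exist.

Meinrenken's quantization \cite{Me} is the push-forward $\phi_*[M]$ of the fundamental class to the twisted $K$-homology of $G$ at level $k+h^\vee$. This group is identified with $R_k(LG)$ as a quotient of $R(G)$. The push-forward uses $\cL$ and the canonical twisted Spin$^c$-structure of \cite{AM}, for which we use the construction given in \cite{LMS}.

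\begin{theorem}\label{song}
The operator $\cD^S_\lambda$ is essentially self-adjoint with compact resolvent, and
\[
\sum_\lambda\Ind(\cD^S_\lambda)\cdot V_\lambda=\phi_*[M]\in R_k(LG).
\]
\end{theorem}
\begin{proof}
\emph{Step 1: a single chart.} The cubic Dirac operator of $L\g$ is the sum of the relative operator and the cubic Dirac operator of $\g_\sigma$ \cite{La}. In our notation,
\begin{equation}\label{split}
Q^\tp\equiv D_{L\g,\g_\sigma}-i\sum_ac(\hat\xi_a)\nabla_{\hat\xi_a},
\end{equation}
where $\{\xi_a\}$ is an orthonormal basis of $\g_\sigma$.

On $G\times_{G_\sigma}Y_\sigma$ consider the following \emph{product data}. The connection is the one for which $TY_\sigma$ and $j(\g_\sigma^\perp)$ are horizontal along $Y_\sigma$. The metric is the orthogonal sum of the metrics of $TY_\sigma$ and $\g_\sigma^\perp$. Put $h\xi=j\xi$ on $\g_\sigma^\perp$ and $h\xi=-\hat\xi$ on $\g_\sigma$. Then $\langle h\xi,j\xi\rangle=|\xi|^2$, so $h$ is positive.

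Take the twisted Clifford bundle $S_\sigma\otimes\Lambda\g_\sigma^\perp\otimes S_{\g_\sigma}$. For these choices $P\cF$ is Song's bundle, and (\ref{DP}) and (\ref{split}) give $\cD\equiv D_\sigma$. So Lemmas \ref{estimate} and \ref{regular} apply to $D_\sigma$, and therefore to $\cD^S_\lambda$ in each chart. As in Proposition \ref{fredholm}, $\cD^S_\lambda$ is essentially self-adjoint, with domain $H^1$ and compact resolvent.

The space $H^1$ does not depend on the metrics, and the compatible metrics form a convex set. Along a segment in this set, transport the Clifford actions by the canonical isometries. The operators $\cD^S_\lambda:H^1\to L^2$ are then norm continuous. So the index is independent of the compatible metrics.

\emph{Step 2: global data.} We choose a metric on $M$ and a connection on $N$ such that, along every $Y_\sigma$:
\begin{enumerate}
\item[(i)] $j(\g_\sigma^\perp)$ is horizontal, and the connection form maps $TY_\sigma$ into $\hat\g_\sigma$;
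\item[(ii)] $\xi\mapsto\xi_M$ is isometric on $\g_\sigma^\perp$, with image orthogonal to $TY_\sigma$.
\end{enumerate}
These conditions are convex. Let $m$ lie over the face $\sigma'$. The closure of $G\cdot Y_\sigma$ can contain $m$ only if $\sigma\subset\overline{\sigma'}$. Near the orbit of $m$, product data for the cross-section of $\sigma'$ satisfy (i) and (ii) for all such $\sigma$. A partition of unity therefore gives global data.

Take $h=j$ and identify $T\cM$ with $j(\g)^\perp\subset\cT$. Along $Y_\sigma$ there is an orthogonal decomposition
\begin{equation}\label{three}
\cT=j(\g_\sigma^\perp)\oplus(TY_\sigma+\hat\g_\sigma)\oplus\p_\sigma ,
\end{equation}
and $j(\g_\sigma)$ lies in the middle summand. Its orthogonal complement $T'_\sigma$ in that summand is identified with $TY_\sigma$ by projection along $j(\g_\sigma)$. So the induced metric on $\cM$ is compatible.

Since $\cT=T\cM\oplus\g$, the bundle $S_\cM\otimes\cL\otimes\Lambda\g$ is a Clifford module for $\cT\oplus\g$, with $c(u_a)=\sa(\xi_a)$ and $\hat c=\sbb$. Define a twisted Clifford bundle $E$ by
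\begin{equation}\label{divide}
\Hom(S_{L\g},E)=S_\cM\otimes\cL\otimes\Lambda\g .
\end{equation}
Over $Y_\sigma$ the factor $S_{\p_\sigma}^*$ splits off both sides. So (\ref{divide}) is a finite-dimensional Morita equivalence there, and it determines $E$ canonically.

The projection $P$ selects $\Lambda^0\g$, so $\cH_{W_\lambda}=\cH_\lambda$. By (\ref{DP}), (\ref{split}) and (\ref{three}), in each chart
\[
\cD\equiv D_{L\g,\g_\sigma}-i\sum_lc(e_l)\nabla_{e_l},
\]
where $\{e_l\}$ is an orthonormal frame of $T'_\sigma$. On invariant sections the derivatives along $j(\g_\sigma)$ are bounded. So the last term is $D_{Y_\sigma}$ up to a bounded operator. Thus $\cD_{W_\lambda}-\cD^S_\lambda$ is bounded, and the two indices agree.

\emph{Step 3: the topological side.} In \cite[\S\S4--5]{LMS}, the twisted Spin$^c$-structure is defined by dividing the spinor bundle of $\cM$ by the spin representation, using $T\cM\oplus\g\cong TM\oplus L\g$. That spinor bundle comes from an invariant compatible complex structure in the distinguished polarization class, which is unique up to homotopy. The complex structure defining $S_\cM$ is such a structure, and (\ref{divide}) is this division. Hence $E$ is the tensor product of the twisted spinor bundle of $M$ with $\cL$ and $S_\g$, and $\phi_!E$ is Poincar\'e dual to $\phi_*[M]$.

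By Theorem \ref{main}, the index defines a homomorphism from twisted $K$-homology to $R_k(LG)$. It remains to compare it with the identification used in \cite{Me}. There $V_\lambda$ corresponds to the cycle given by a point over $e\in G$, with coefficients in the irreducible $G$-module $U_\lambda$. For this cycle our operator for $W_{\lambda'}$ is, up to a bounded term, $D_{L\g,\g}$ on $\Hom_G(V_{\lambda'}\otimes S_{\p_0},U_\lambda)$.

By \cite{La}, the kernel of $D_{L\g,\g}$ on $V_{\lambda'}\otimes S_{\p_0}$ is the sum of the modules $U_{w(\lambda'+\rho)-\rho}$, each with the parity of $w$. Here $w$ runs over the elements of the affine Weyl group, acting at level $k+h^\vee$, for which this weight is dominant. Only $w=1$ gives a weight of level $k$. So the index is $\delta_{\lambda,\lambda'}$, and the two homomorphisms agree on a basis.
\end{proof}

\begin{corollary}
Song's quantization equals those of Meinrenken and of Loizides-Song. It is multiplicative under fusion products, and it is given by the fixed point formula of \cite{Me}. It commutes with reduction: $\Ind(\cD^S_0)$ is the quantization of the symplectic quotient $\phi^{-1}(e)/G$.
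\end{corollary}
\begin{proof}
Combine Theorem \ref{song} with the comparison in \cite{Lo} and the properties of $\phi_*[M]$ established in \cite{Me}. Singular quotients are quantized as in \cite{Me}.
\end{proof}

\end{document}
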